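\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\att}{\triangleleft}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\bf Linearization of multi-dimensional germs and vector fields
through a submultiplicative weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
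\maketitle

\begin{abstract}
We give a short proof of the Siegel--Bruno linearization theorem for
non-resonant holomorphic germs of diffeomorphisms and of vector fields, in any
dimension~$\nu$, in the quantitative form due to Fauvet, Menous and Sauzin.
We attach to the spectrum an explicit weight on monomials. In the corresponding
weighted $\ell^1$ norm, the estimate of a product survives division by the small
denominators, so that convergence follows from an induction on the degree. The
proof uses no trees, no counting of small denominators and no sequence of
changes of variables. It gives the Fauvet--Menous--Sauzin lower bound for the
radius of convergence with $\sqrt\nu$ in place of~$\nu$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article is about the size of the domain on which a holomorphic dynamical
system, with discrete or continuous time, can be linearized near a non-resonant
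singular point of~$\C^\nu$. We show that one suitable norm on power series
reduces the question to the classical case without small denominators.

\subsection{Overview}

Consider a diffeomorphism or a vector field
\begin{equation}\label{eq:data}
g=R_q\circ(\id+a)\qquad\text{or}\qquad V=V_\lambda+a,
\end{equation}
where $R_q$ and $V_\lambda$ are diagonal linear maps and $a$ vanishes to second
order at the origin. If the spectrum is non-resonant, a unique formal
tangent-to-identity transformation~$h$ conjugates the system to its linear part.
Poincar\'e proved that $h$ converges when the spectrum lies in the domain named
after him, where the denominators occurring in~$h$ stay away from~$0$. Siegel
\cite{Si42} was the first to overcome small denominators. His Diophantine
hypothesis was weakened by Bruno \cite{Br71} and R\"ussmann \cite{Ru77} to the
finiteness of a series~$\cB$, recalled in Section~\ref{sec:problem}.

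In dimension one, Yoccoz \cite{Yo95} bounded the radius of convergence from
below by a quantity of the order of~$e^{-\cB}$, and Carletti and Marmi
\cite{CM00} recovered this bound with majorant series and a lemma of Davie
\cite{Da94}. Bounds of the same order in any dimension were obtained in
\cite{GM10} for vector fields and in \cite{GLS15} for diffeomorphisms. Fauvet,
Menous and Sauzin \cite[\S4.2]{FMS25} made them fully explicit: if the
components of~$a$ are holomorphic and bounded by~$Mb$ on the polydisc of
radius~$b$, then $h$ is holomorphic on the polydisc of radius
\begin{equation}\label{eq:FMS}
b\,\frac{e^{-\gamma-\cB}}{\nu(4M\nu+2)},
\qquad\text{where}\quad
\gamma=\sum_{k\ge1}\frac{\log(k+2)}{k(k+1)}.
\end{equation}
Their proof expands~$h$ over Ecalle's decorated trees \cite{Ec92}. It isolates
the trees whose contribution can be nonzero, studies their admissible cuts, and
counts the small denominators that each of them carries.

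We work directly with the conjugacy equation, in three steps:
\begin{itemize}
\item[--] At each scale~$k$ we give the monomial~$z^m$ an \emph{effective
degree} $\ell_k(m)$, the least degree of a monomial having nearly the same
eigenvalue. It is subadditive in~$m$, and it drops by at least $k+1$ when a
product of two monomials is nearly resonant at that scale.
\item[--] We combine the effective degrees into a single weight $w(m)$, whose
value on the coordinates is $e^{\gamma+\cB}$. In the resulting norm, a product
$\ph\psi$ has norm at most $\norm\ph\,\norm\psi$, \emph{even after division by
the small denominators}.
\item[--] Every monomial of the nonlinear part is a product of at least two
factors, so the usual induction on the degree bounds the norm of~$h$.
\end{itemize}
The outcome (Theorem~\ref{thm:radius}) is convergence on the polydisc of radius
\begin{equation}\label{eq:ours}
b\,\frac{e^{-\gamma-\cB}}{4M\nu+2\sqrt\nu}.
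\end{equation}
This equals \eqref{eq:FMS} for $\nu=1$ and is larger for $\nu\ge2$. The ideas
borrowed from earlier work are identified in Section~\ref{sec:compare}.

\subsection{Plan}

\noindent-- Section~\ref{sec:problem} states the two linearization problems in
a common notation and compares our method with earlier ones.

\smallskip\noindent-- Section~\ref{sec:formal} writes the conjugacy equation as
a fixed point equation, states the properties of the weight
(Theorem~\ref{thm:weight}) and defines the norm.

\smallskip\noindent-- Section~\ref{sec:holo} deduces the convergence of~$h$
(Theorem~\ref{thm:holo}) and the bound~\eqref{eq:ours}
(Theorem~\ref{thm:radius}).

\smallskip\noindent-- Section~\ref{sec:weight} constructs the weight. It depends
only on Section~\ref{sec:problem} and contains the whole treatment of small
denominators.

\smallskip\noindent-- Appendix~\ref{app:trees}, which is not used in the main
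proof, recovers the tree expansions of \cite{Ec92,FMS25} and the estimates of
their coefficients.

\subsection{Outlook}

Bruno's condition enters the argument only through the existence of the weight.
Any other hypothesis on the spectrum that provides a weight as in
Theorem~\ref{thm:weight}, with some finite constant~$B$, would therefore imply
holomorphic linearizability. We do not pursue this here, and we make no claim
that the dependence of \eqref{eq:ours} on~$\nu$ is optimal.

\section{The linearization problem for diffeomorphisms and vector fields}
\label{sec:problem}

We write $\N=\{0,1,2,\dots\}$, $[\nu]=\{1,\dots,\nu\}$ and
$\M=\N^\nu\setminus\{0\}$. The canonical basis of $\Z^\nu$ is
$(e_1,\dots,e_\nu)$, and $|n|=n_1+\dots+n_\nu$ for $n\in\Z^\nu$. The open
polydisc of radius~$b$ centred at the origin is $\D_b^\nu$. The components of
the nonlinear part and of the unknown transformation are
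\[
a_i(z)=\sum_{p\in\M,\ |p|\ge2}a_{i,p}z^p,\qquad
h_i(z)=\sum_{m\in\M}h_{i,m}z^m=z_i+O(z^2),\qquad i\in[\nu].
\]

\subsection{The two conjugacy equations}

For a \emph{diffeomorphism}, $R_q(z)=(q_1z_1,\dots,q_\nu z_\nu)$ with
$q_j=e^{2\pi\mathrm i\lambda_j}$ and $\lambda\in\C^\nu$. The equation
$g\circ h=h\circ R_q$ reads $q_i^{-1}h_i\circ R_q-h_i=a_i\circ h$. In this case
we put
\[
\Delta(n)=e^{2\pi\mathrm i\,n\cdot\lambda}-1,\qquad
\delta(n)=\dist(n\cdot\lambda,\Z)\qquad(n\in\Z^\nu).
\]
For a \emph{vector field},
$V_\lambda(z)=(\lambda_1z_1,\dots,\lambda_\nu z_\nu)$ with $\lambda\in\C^\nu$.
The equation $\mathrm dh\cdot V_\lambda=V\circ h$ reads
$\sum_j\lambda_jz_j\partial_jh_i-\lambda_ih_i=a_i\circ h$. In this case we put
\[
\Delta(n)=n\cdot\lambda,\qquad\delta(n)=|n\cdot\lambda|\qquad(n\in\Z^\nu).
\]
In both cases the conjugacy equation is
\begin{equation}\label{eq:conj}
\sum_{m\in\M}\Delta(m-e_i)\,h_{i,m}z^m=a_i\circ h
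\qquad\text{for all } i\in[\nu].
\end{equation}
In both cases, too, $\delta(0)=0$ and
\begin{gather}
\delta(-n)=\delta(n),\qquad\delta(n+n')\le\delta(n)+\delta(n'),
\label{eq:triangle}\\
|\Delta(n)|\ge\min\{\delta(n),\tfrac12\}.\label{eq:compare}
\end{gather}
Only \eqref{eq:compare} for diffeomorphisms needs a proof. If
$\zeta=\Delta(n)$ has modulus less than~$\frac12$, the principal value of
$\log(1+\zeta)$ lies in $2\pi\mathrm i(n\cdot\lambda+\Z)$, so
$2\pi\delta(n)\le|\log(1+\zeta)|\le2|\zeta|$. From now on we do not distinguish
the two problems.

\subsection{The Bruno condition}

\begin{Def}
The spectrum is \emph{non-resonant} if $\Delta(m-e_i)\neq0$, or equivalently
$\delta(m-e_i)>0$, whenever $i\in[\nu]$, $m\in\M$ and $|m|\ge2$. For such a
spectrum and $k\ge1$, let
\[
\Omega(k)=\min\bigl(\{1\}\cup
\{\delta(p-e_i)\mid i\in[\nu],\ p\in\M,\ 2\le|p|\le k+1\}\bigr).
\]
The \emph{Bruno condition} is
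\[
\cB:=\sum_{k\ge1}\frac1{k(k+1)}\log\frac1{\Omega(k)}<\infty .
\]
\end{Def}

This is exactly the series denoted in \cite{FMS25} by $\cB(q)$ for
diffeomorphisms and by $\cB_{v.f.}(\lambda)$ for vector fields. The spectrum is
assumed non-resonant throughout. When it satisfies the Bruno condition we set
\[
B=e^{\gamma+\cB},\qquad\text{with $\gamma$ as in \eqref{eq:FMS}.}
\]

\subsection{Comparison with earlier proofs}\label{sec:compare}

The majorant method of Siegel and Bruno (see \cite{Po86} for several variables)
defines by recursion the worst product of denominators that can occur in a given
coefficient, and then bounds it with a counting lemma. In dimension one, Davie's
lemma \cite{Da94,CM00} provides instead a superadditive function of the degree,
built from the continued fraction of the rotation number, whose increments
dominate the logarithms of the inverse denominators. This is the closest
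antecedent of our weight. The function $m\mapsto|m|\log B-\log w(m)$ can be
regarded as a multi-dimensional counterpart of Davie's.

The thresholds $\Omega(k)/(k+2)$, and hence the constant~$\gamma$, are taken
from \cite[\S6]{FMS25}. Our use of the triangle inequality in
Lemma~\ref{lem:degree} goes back to Siegel, and appears with the same thresholds
in the counting lemma of \cite[\S6.1]{FMS25}. What we add is the effective
degree, which to our knowledge is new. It is defined by a single minimum, and
it replaces the induction over trees and cuts by an inequality between three
multi-indices.

The proofs in \cite{GM10,GLS15} compose infinitely many Lie series and follow
the accumulation of denominators through sets of indices. The short proofs of
Bernard \cite{Be23} and of Gaiv\~ao and Morgadinho \cite{GaM26} are iterative
and one-dimensional. The latter reaches the order~$e^{-\cB}$ by means of
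continued fractions. It also uses weighted $\ell^1$ norms, but there the weights
describe the regularity class and not the spectrum. Chernyshev \cite{Ch26}
treats vector fields by a normalization flow. For KAM problems, a reduction to
standard fixed point theorems was obtained in \cite{AS23} by the different route
of paradifferential calculus. No result of these papers is used below.

\section{Formal linearization and the weighted norm}\label{sec:formal}

\subsection{Solution of the formal linearization problem}

For $i\in[\nu]$, let $J_i$ be the division by the small denominators:
\[
J_i\Bigl(\sum_{|m|\ge2}\ph_mz^m\Bigr)
=\sum_{|m|\ge2}\frac{\ph_m}{\Delta(m-e_i)}\,z^m .
\]
Since $\Delta(0)=0$, a tangent-to-identity $h$ solves \eqref{eq:conj} if and
only if
\begin{equation}\label{eq:fixed}
h_i=z_i+\sum_{|p|\ge2}a_{i,p}\,J_i(h^p)\quad\text{for all }i\in[\nu],
\qquad\text{where } h^p=h_1^{p_1}\cdots h_\nu^{p_\nu}.
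\end{equation}
The terms of degree at most $N+1$ on the right involve only the terms of degree
at most~$N$ of~$h$. Hence \eqref{eq:fixed} has exactly one formal solution
without constant term, which we call~$h$ from now on.

\subsection{The weight and the norm}

The following statement is proved in Section~\ref{sec:weight}.

\begin{thm}\label{thm:weight}
Under the Bruno condition, there is a function $w\colon\M\to[B,\infty)$ such
that, for all $i\in[\nu]$ and $m',m''\in\M$, we have $w(e_i)=B$ and
\begin{equation}\label{eq:weight}
w(m'+m'')\le\min\{1,\,|\Delta(m'+m''-e_i)|\}\;w(m')\,w(m'').
\end{equation}
\end{thm}

For $r>0$ and a formal series $\ph$ without constant term, define
\[
\norm\ph_r=\sum_{m\in\M}|\ph_m|\,w(m)\,r^{|m|}\in[0,\infty].
\]

\begin{lem}\label{lem:product}
If $\ph$ and $\psi$ have no constant term and finite norms, then
\[
\norm{\ph\psi}_r\le\norm\ph_r\norm\psi_r\qquad\text{and}\qquad
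\norm{J_i(\ph\psi)}_r\le\norm\ph_r\norm\psi_r\quad\text{for all }i\in[\nu].
\]
\end{lem}

\begin{proof}
For $\ph=z^{m'}$ and $\psi=z^{m''}$, the two inequalities together are
\eqref{eq:weight}. Multiply them by $|\ph_{m'}\psi_{m''}|$ and sum over $m'$
and~$m''$.
\end{proof}

\begin{rem}
The operator $J_i$ is diagonal, so it is unbounded for every weighted $\ell^1$
norm if the numbers $\Delta(m-e_i)$ accumulate at~$0$. What the weight makes
bounded is the bilinear map $(\ph,\psi)\mapsto J_i(\ph\psi)$, and
\eqref{eq:fixed} requires nothing more.
\end{rem}

\section{Solution of the holomorphic linearization problem}\label{sec:holo}

\subsection{Holomorphy}

\begin{thm}\label{thm:holo}
Assume the Bruno condition, and let $r,s>0$ satisfy
\begin{equation}\label{eq:rs}
Br+\sum_{|p|\ge2}|a_{i,p}|\,s^{|p|}\le s\qquad\text{for all }i\in[\nu].
\end{equation}
Then $\sum_m|h_{i,m}|\,r^{|m|}\le s/B$ for all $i\in[\nu]$. In particular, $h$
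is convergent whenever $a$ is.
\end{thm}

\begin{proof}
Let $h^{[N]}$ consist of the terms of degree at most~$N$ of~$h$. We show by
induction that $\norm{h^{[N]}_i}_r\le s$ for all~$i$. For $N=1$ we have
$\norm{z_i}_r=Br\le s$.

Suppose that the bound holds for $f=h^{[N]}$. For $|p|\ge2$, the series $f^p$ is
a product of at least two components of~$f$, so Lemma~\ref{lem:product} gives
$\norm{J_i(f^p)}_r\le s^{|p|}$. By \eqref{eq:fixed}, $h^{[N+1]}_i$ is a
truncation of $z_i+\sum_pa_{i,p}J_i(f^p)$. Truncation does not increase the
norm, so
\[
\norm{h^{[N+1]}_i}_r\le Br+\sum_{|p|\ge2}|a_{i,p}|\,s^{|p|}\le s .
\]
Letting $N\to\infty$ gives $\norm{h_i}_r\le s$, and the estimate follows because
$w\ge B$. If $a$ is convergent, the sum in \eqref{eq:rs} is $O(s^2)$, so
\eqref{eq:rs} holds with $r=s/(2B)$ for small~$s$.
\end{proof}

\subsection{A lower bound for the radius of convergence}

\begin{thm}\label{thm:radius}
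Let $g$ or $V$ be as in \eqref{eq:data}, with a non-resonant spectrum satisfying
the Bruno condition. Suppose that $a$ is holomorphic on $\D_b^\nu$, with
$|a_i|\le Mb$ there for all $i\in[\nu]$. Then the linearizing transformation~$h$
is holomorphic on $\D_r^\nu$, where
\[
r=b\,\frac{e^{-\gamma-\cB}}{4M\nu+2\sqrt\nu}
\;\ge\;b\,\frac{e^{-\gamma-\cB}}{\nu(4M\nu+2)} .
\]
More precisely, $\sum_m|h_{i,m}|\,r^{|m|}\le2r$ for all $i\in[\nu]$.
\end{thm}

\begin{proof}
We may assume $M>0$, since otherwise $h=\id$. Parseval's identity on tori whose
radius tends to~$b$ gives $\sum_p|a_{i,p}|^2b^{2|p|}\le(Mb)^2$. There are at
most $\nu^d$ multi-indices of degree~$d$, so by the Cauchy--Schwarz inequality
\[
\sum_{|p|=d}|a_{i,p}|\,b^d\le Mb\,\nu^{d/2}.
\]
Put $x=1/(2M\sqrt\nu+1)$ and $s=bx/\sqrt\nu$. Then
$x/(1-x)=1/(2M\sqrt\nu)$, and
\[
\sum_{|p|\ge2}|a_{i,p}|\,s^{|p|}\le Mb\sum_{d\ge2}x^d
=Mb\,\frac{x^2}{1-x}=\frac s2 .
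\]
The radius in the statement is $r=s/(2B)$. Thus \eqref{eq:rs} holds, and
Theorem~\ref{thm:holo} applies with $s/B=2r$.
\end{proof}

\section{Construction of the weight}\label{sec:weight}

We now prove Theorem~\ref{thm:weight}. The scales are
\[
\eps_0=1,\qquad\eps_k=\frac{\Omega(k)}{k+2}\quad(k\ge1).
\]
Since $\Omega$ is non-increasing with values in $(0,1]$, they decrease to~$0$,
and $\eps_1\le\frac13$.

\subsection{A lemma on effective degrees}

\begin{Def}
The \emph{effective degree} of $m\in\M$ at scale $k\ge1$ is
\[
\boxed{\ \ell_k(m)=\min\bigl\{\,|p|\ \bigm|\ p\in\M,\ \
\delta(m-p)<|p|\,\eps_k\,\bigr\}.\ }
\]
We also set $\ell_0(m)=1$.
\end{Def}

The choice $p=m$ is allowed, so $1\le\ell_k(m)\le|m|$ for all $k\ge0$.

\begin{lem}\label{lem:degree}
Let $k\ge0$ and $m=m'+m''$ with $m',m''\in\M$. Then
\[
\ell_k(m')+\ell_k(m'')-\ell_k(m)\ge0 .
\]
If $k=0$, or if $\delta(m-e_i)<\eps_k$ for some $i\in[\nu]$, the left-hand side
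is at least $k+1$.
\end{lem}

\begin{proof}
For $k=0$ the left-hand side equals~$1$. For $k\ge1$, let $p'$ and $p''$ achieve
the minima defining $\ell_k(m')$ and $\ell_k(m'')$, and put $p=p'+p''$. Then
$|p|=\ell_k(m')+\ell_k(m'')\ge2$. By \eqref{eq:triangle},
$\delta(m-p)<|p|\,\eps_k$, so $\ell_k(m)\le|p|$.

Suppose now that $\delta(m-e_i)<\eps_k$. Then $\ell_k(m)=1$, and
\eqref{eq:triangle} gives $\delta(p-e_i)<(|p|+1)\,\eps_k$. If we had
$|p|\le k+1$, this would give $\delta(p-e_i)<\Omega(k)$, contrary to the
definition of $\Omega(k)$. Hence $|p|\ge k+2$, that is,
$|p|-\ell_k(m)\ge k+1$.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Let $c_k=\log(\eps_k/\eps_{k+1})>0$, so that
$c_0+\dots+c_{j-1}=\log(1/\eps_j)$. Define $w$ by
\[
\boxed{\ \log w(m)=\sum_{k\ge0}\frac{c_k}{k+1}\,\ell_k(m).\ }
\]
Writing $\frac1{k+1}=\sum_{j>k}\frac1{j(j+1)}$ and exchanging two sums of
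positive terms, we find
\[
\sum_{k\ge0}\frac{c_k}{k+1}
=\sum_{j\ge1}\frac1{j(j+1)}\log\frac1{\eps_j}=\gamma+\cB .
\]
As $1\le\ell_k(m)\le|m|$, it follows that $B\le w(m)\le B^{|m|}$. In particular
$w$ is finite and $w(e_i)=B$.

Let $m=m'+m''$ with $m',m''\in\M$, and let $i\in[\nu]$. By non-resonance there
is a least $K\ge1$ such that $\eps_K\le\delta(m-e_i)$. The first assertion of
Lemma~\ref{lem:degree} applies to every~$k$, and the second applies to every
$k<K$. Therefore
\[
\log w(m')+\log w(m'')-\log w(m)\ge\sum_{k<K}c_k=\log\frac1{\eps_K}.
\]
Finally, \eqref{eq:compare} gives
$\eps_K\le\min\{\delta(m-e_i),\frac13\}\le\min\{1,|\Delta(m-e_i)|\}$, which
proves \eqref{eq:weight}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:holo} and~\ref{thm:radius}.

\appendix
\section{The tree expansions and their coefficients}\label{app:trees}

The article \cite{FMS25} also derives Ecalle's non-recursive formula for~$h$
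and estimates its coefficients. We show here that these results follow from
Taylor's formula and Theorem~\ref{thm:weight}, without admissible cuts. The
definitions are those of \cite{Ec92} and \cite[\S3]{FMS25}.

Let $\cN=\{m-e_i\mid m\in\M,\ |m|\ge2,\ i\in[\nu]\}$. A \emph{tree} is a finite
rooted tree with vertices decorated by elements of~$\cN$, up to isomorphism. A
\emph{forest} is a commutative product $F=T_1\cdots T_d$ of $d\ge0$ trees. Each
tree is uniquely of the form $n\att F$, a root decorated by~$n$ attached to a
forest~$F$. Let $\bn(F)\in\Z^\nu$ be the sum of the decorations of~$F$. For a
vertex~$\sigma$, let $\hat\sigma$ be the sum of the decorations of the subtree
rooted at~$\sigma$. Put
\[
S^F=\prod_\sigma\frac1{\Delta(\hat\sigma)}\quad
\text{if every $\hat\sigma$ lies in $\cN$},\qquad S^F=0\quad\text{otherwise.}
\]
Thus $S^{T_1\cdots T_d}=S^{T_1}\cdots S^{T_d}$. For $n\in\cN$, let $a_i^{(n)}$
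be the term of exponent $n+e_i$ in~$a_i$, which is zero if
$n+e_i\notin\N^\nu$. Define differential operators by
$D_\emptyset=\mathrm{Id}$ and
\begin{gather*}
D_{n\att F}=\sum_{i\in[\nu]}\bigl(D_Fa_i^{(n)}\bigr)\partial_i,\\
D_{T_1\cdots T_d}=\frac1{\mu_1!\cdots\mu_t!}\sum_{i_1,\dots,i_d\in[\nu]}
(D_{T_1}z_{i_1})\cdots(D_{T_d}z_{i_d})\,\partial_{i_1}\cdots\partial_{i_d},
\end{gather*}
where $\mu_1,\dots,\mu_t$ are the multiplicities of the distinct trees among
$T_1,\dots,T_d$. By induction, $D_Fz^m$ is $z^{m+\bn(F)}$ times a polynomial in
the $a_{j,p}$ with non-negative coefficients. Only finitely many forests have a
given value of $|\bn(F)|$, so the sums below are formally convergent.

\begin{lem}\label{lem:tree}
Let $T$ be a tree with $D_Tz_i\neq0$, and put $m=\bn(T)+e_i$. Then $m\in\M$, and
$\hat\sigma\in\cN$ for every vertex $\sigma$ of~$T$. Under the Bruno condition,
$|S^T|\,w(m)\le B^{|m|}$.
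\end{lem}

\begin{proof}
We use induction on the number of vertices. Write $T=n\att(T_1\cdots T_d)$ with
$d\ge0$. Since $D_{T_1\cdots T_d}\,a_i^{(n)}\neq0$, there are $i_1,\dots,i_d$
such that $D_{T_j}z_{i_j}\neq0$ for every~$j$ and
$p=n+e_i-\sum_je_{i_j}\in\N^\nu$. The induction hypothesis applies to each
$T_j$, with $m^{(j)}=\bn(T_j)+e_{i_j}$, and we have $m=p+\sum_jm^{(j)}$.
Splitting $p$ into basis vectors displays $m$ as a sum of $|p|+d=|n|+1\ge2$
elements of~$\M$. Hence $m\in\M$ and $\bn(T)=m-e_i\in\cN$, so that
$S^T=\Delta(m-e_i)^{-1}\prod_jS^{T_j}$. Under the Bruno condition, repeated use
of \eqref{eq:weight} gives
\[
w(m)\le|\Delta(m-e_i)|\,B^{|p|}\prod_jw(m^{(j)}).
\]
Therefore $|S^T|\,w(m)\le B^{|p|}\prod_jB^{|m^{(j)}|}=B^{|m|}$.
\end{proof}

\begin{thm}\label{thm:trees}
\textup{(i)} For every formal series $\ph$, we have
$\ph\circ h=\sum_FS^FD_F\ph$. In particular, $h_i=z_i+\sum_TS^TD_Tz_i$.

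\smallskip\noindent\textup{(ii)} Under the Bruno condition,
$|S^F|\le B^{|\bn(F)|}$ whenever $D_F\neq0$.

\smallskip\noindent\textup{(iii)} Under the hypotheses of
Theorem~\ref{thm:radius}, the series over trees in \textup{(i)} converges
absolutely on $\D_r^\nu$.
\end{thm}

\begin{proof}
(i) Let $u_i=\sum_TS^TD_Tz_i$. A forest with multiplicities $\mu_1,\dots,\mu_t$
comes from $d!/(\mu_1!\cdots\mu_t!)$ ordered $d$-tuples of trees, so Taylor's
formula gives
\[
\ph\circ(\id+u)=\sum_{d\ge0}\frac1{d!}\sum_{i_1,\dots,i_d}
u_{i_1}\cdots u_{i_d}\,\partial_{i_1}\cdots\partial_{i_d}\ph=\sum_FS^FD_F\ph .
\]
For $\ph=a_i$, the right-hand side is $\sum_{n,F}S^FD_{n\att F}z_i$. By
Lemma~\ref{lem:tree}, $J_i$ maps each term of this sum to
$S^{n\att F}D_{n\att F}z_i$. Thus $\id+u$ solves \eqref{eq:fixed}, and so it
equals~$h$.

(ii) If $D_F\neq0$, each factor $T$ of~$F$ satisfies $D_Tz_i\ne0$ for some~$i$.
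Since $w\ge B$, Lemma~\ref{lem:tree} gives $|S^T|\le B^{|m|-1}=B^{|\bn(T)|}$.
Multiply over the factors.

(iii) Replace each $a_{j,p}$ by $|a_{j,p}|$ and $\Delta$ by $|\Delta|$. The new
series over trees has non-negative coefficients and majorizes the original one
term by term. By the proof of~(i), it gives the solution of \eqref{eq:fixed} for
the new data. The estimates of Section~\ref{sec:holo} involve only $|a_{j,p}|$
and $|\Delta|$, so they bound this solution by $2r$ at the point $(r,\dots,r)$.
\end{proof}

\begin{thebibliography}{GaM26}

\bibitem[AS23]{AS23} T.~Alazard, C.~Shao, \emph{KAM via standard fixed point
theorems}, arXiv:2312.13971.

\bibitem[Be23]{Be23} P.~Bernard, \emph{The Siegel--Bruno linearization theorem},
Regul. Chaotic Dyn. \textbf{28} (2023), 756--762.

\bibitem[Br71]{Br71} A.~D.~Bruno, \emph{Analytic form of differential
equations}, Trans. Moscow Math. Soc. \textbf{25} (1971), 131--288, and
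\textbf{26} (1972), 199--239.

\bibitem[CM00]{CM00} T.~Carletti, S.~Marmi, \emph{Linearization of analytic and
non-analytic germs of diffeomorphisms of $(\C,0)$}, Bull. Soc. Math. France
\textbf{128} (2000), 69--85.

\bibitem[Ch26]{Ch26} A.~Chernyshev, \emph{Normalization flow and
Poincar\'e--Dulac theory}, arXiv:2601.03147.

\bibitem[Da94]{Da94} A.~M.~Davie, \emph{The critical function for the
semistandard map}, Nonlinearity \textbf{7} (1994), 219--229.

\bibitem[Ec92]{Ec92} J.~Ecalle, \emph{Singularit\'es non abordables par la
g\'eom\'etrie}, Ann. Inst. Fourier \textbf{42} (1992), 73--164.

\bibitem[FMS25]{FMS25} F.~Fauvet, F.~Menous, D.~Sauzin, \emph{Explicit
linearization of multi-dimensional germs and vector fields through Ecalle's tree
expansions}, arXiv:2507.13216.

\bibitem[GaM26]{GaM26} J.~P.~Gaiv\~ao, T.~Morgadinho, \emph{A KAM-type proof of
the Siegel--Brjuno linearization theorem in ultradifferentiable classes},
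arXiv:2612.15299.

\bibitem[GLS15]{GLS15} A.~Giorgilli, U.~Locatelli, M.~Sansottera, \emph{Improved
convergence estimates for the Schr\"oder--Siegel problem}, Ann. Mat. Pura Appl.
\textbf{194} (2015); arXiv:1712.08927.

\bibitem[GM10]{GM10} A.~Giorgilli, S.~Marmi, \emph{Convergence radius in the
Poincar\'e--Siegel problem}, Discrete Contin. Dyn. Syst. Ser.~S \textbf{3}
(2010), 601--621.

\bibitem[P\"o86]{Po86} J.~P\"oschel, \emph{On invariant manifolds of complex
analytic mappings near fixed points}, Expo. Math. \textbf{4} (1986), 97--109.

\bibitem[R\"u77]{Ru77} H.~R\"ussmann, \emph{On the convergence of power series
transformations of analytic mappings near a fixed point into a normal form},
IHES preprint (1977).

\bibitem[Si42]{Si42} C.~L.~Siegel, \emph{Iteration of analytic functions}, Ann.
of Math. \textbf{43} (1942), 607--612.

\bibitem[Yo95]{Yo95} J.-C.~Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de
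Bruno et polyn\^omes quadratiques}, Ast\'erisque \textbf{231} (1995), 3--88.

\end{thebibliography}

\end{document}
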